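\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide, amssymb, amsmath, amsthm, enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Lmot}{L_{\mathrm{mot}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Naive $\mathbb{A}^1$-homotopy of schemes with retract rational fibres}
\author{Claude}
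\date{Autonomous unpublished manuscript}

\begin{abstract}
Balwe and Rani proved that smooth, proper, retract rational varieties over an infinite field are naively $\A^1$-connected. We show that a smooth, proper scheme with retract rational fibres over any field or Dedekind domain is naively connected in the Zariski topology, and that naive homotopies compute its whole $\A^1$-homotopy type. For an arbitrary smooth, proper, $\A^1$-connected variety, we recover the $\A^1$-homotopy type as a retract of the second stage of the Morel--Voevodsky localization.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a field or a Dedekind domain, and consider simplicial presheaves on smooth $\Lambda$-schemes. Morel and Voevodsky \cite{MV} construct the $\A^1$-localization $\Lmot$ by alternating two operations. The first is the singular construction, given for a scheme $X$ by $\Sing X(U)=X(U\times\Delta^\bullet)$. The second is the Nisnevich localization $L_{\mathrm{Nis}}$. If we put $\T=L_{\mathrm{Nis}}\circ\Sing$, then $\Lmot X$ is the homotopy colimit of
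\[
X\to \T X\to \T^2X\to\cdots .
\]
The sheaves of connected components of $\T X$ and $\Lmot X$ are denoted by $\cS(X)$ and $\pi_0^{\A^1}(X)$. One calls $X$ \emph{naively $\A^1$-connected} if the first is a point, and \emph{$\A^1$-connected} if the second is. Following \cite[Definition 2.1.1]{AHW2}, one calls $X$ \emph{$\A^1$-naive} if $\Sing X(U)\to \Lmot X(U)$ is a weak equivalence for all smooth affine $U$. Asok, Hoyois and Wendt proved this for many homogeneous spaces \cite{AHW2}. It fails for some smooth, proper varieties \cite{BHS}.

Over a field, smooth, proper, retract rational varieties are $\A^1$-connected by work of Asok and Morel \cite{AM} and of Kahn and Sujatha \cite{KS}. When the field is infinite, Balwe and Rani \cite{BR} proved that they satisfy $\cS(X)=\ast$. Banecki \cite{Ban} later showed, again over infinite fields, that the rational retraction can be made regular at a prescribed point. In families, Koll\'ar \cite{Kol} showed that specialization of $R$-equivalence classes is bijective for a smooth, proper scheme with separably rationally connected closed fibre over a henselian discrete valuation ring.

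Our main result strengthens the theorem of Balwe and Rani in three ways. It allows finite fields and arithmetic bases such as $\mathbb Z$, with a hypothesis on the fibres only. It replaces henselian local rings by arbitrary local rings. Finally, it treats all homotopy groups, and all smooth affine test schemes.

\begin{theorem}\label{main}
Let $\Lambda$ be a field or a Dedekind domain. Let $X$ be a smooth, proper $\Lambda$-scheme, each fibre of which is a retract rational variety over its residue field.
\begin{enumerate}
\item For every local $\Lambda$-algebra $R$, the set $X(R)$ is non-empty, and any two of its elements are joined by a single morphism $\A^1_R\to X$.
\item For every surjection $A\to B$ of smooth $\Lambda$-algebras, $\Sing X(A)\to\Sing X(B)$ is a Kan fibration.
\item $X$ is $\A^1$-naive over $\Lambda$.
\end{enumerate}
\end{theorem}

So for $U$ smooth and affine, every map $U\to X$ in the $\A^1$-homotopy category of $\Lambda$ comes from a morphism of schemes. Taking $B=0$ in (2), we see that two morphisms give the same map exactly when one homotopy $U\times\A^1\to X$ joins them. Examples include $\overline{M}_{0,n}$ over $\mathbb Z$, and iterated blowups of $\mathbb P^n_\Lambda$ in centres that are smooth over $\Lambda$.

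The method also applies without any rationality hypothesis, if one goes further up the tower.

\begin{theorem}\label{connected}
Let $X$ be a smooth, $\A^1$-connected variety over a field $k$. There is an integer $n\geq1$ such that, for all $m\geq 1$, the map $\T^mX\to\T^{m+n}X$ factors up to homotopy through $\T^mX\to\Lmot X$. If $X$ is proper, one can take $n=1$. In that case $\Lmot X$ is a retract of $\T^2X$, and for all $x\in X(k)$ and $i\geq0$ the homotopy sheaves satisfy
\[
\pi_i^{\A^1}(X,x)\cong\operatorname{im}\bigl(\pi_i(\T^2X,x)\to\pi_i(\T^3X,x)\bigr).
\]
\end{theorem}

This is a counterpart in all degrees of Sawant's theorem that $\cS^2(X)=\ast$ for proper, $\A^1$-connected $X$ \cite{Saw}. For general $\A^1$-connected spaces, and for general varieties, even the number of iterations of $\cS$ that are needed is unbounded \cite{BRS, Gup}.

Over a field, the hypothesis of Theorem \ref{main} is necessary: (1) and (2) together imply retract rationality (Remark \ref{converse}). We do not decide whether $\A^1$-connectedness alone implies it, and we do not treat bases of dimension greater than one.

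Section \ref{prelim} opens with an outline of the argument and then sets up the tools. Section \ref{fields} deals with varieties over a field. Section \ref{dvr} passes to discrete valuation rings and proves Theorem \ref{main}. Theorem \ref{connected} is proved in Section \ref{last}.

\begin{notation}\mbox{}
\begin{enumerate}
\item A variety is a separated, geometrically integral scheme of finite type over a field. It is retract rational if the inclusion of some dense open subset factors through an open subset of an affine space.
\item The letters $t$ and $\tau$ denote single variables, while $w$, $y$ and $z$ usually denote finite tuples. An element $H\in X(A[w])$ is called a \emph{homotopy over $A$}, with initial value $H(0)$.
\item A \emph{parametrization} of a $\Lambda$-scheme $X$ is any morphism $G\colon\A^N_\Lambda\to X$. A point $a\in X(A)$ is \emph{inessential} if $a=G(v)$ for some parametrization $G$ and some $v\in A^N$.
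\item Let $X$ be affine. A \emph{chart} of $X$ is a function $q\in\cO(X)$ such that $X_q$ is non-empty and the inclusion $X_q\to X$ is inessential. We then write this inclusion as $r\circ i$, with $i\colon X_q\to\A^N$ and $r\colon\A^N\to X$.
\end{enumerate}
\end{notation}

\section{Preliminaries}\label{prelim}

Here is the plan. Everything will follow from a homotopy extension property: a homotopy over a smooth algebra $B$ lifts along any surjection $A\to B$, with any prescribed initial value. This is obvious when the target is an affine space, so the task is to make homotopies factor through affine spaces.

Over a field we follow the pattern of the work of Horrocks, Quillen and Lindel on projective modules \cite{Hor, Qui, Lin}. A homotopy is controlled by its jets along the divisor where it leaves a chart. This observation also underlies the truncation argument of \cite{BR} and the proof in \cite{Ban}. When the divisor is finite over the base, we place it in a family of divisors with a rational parameter space, and we send the surplus points of this family to infinity.

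Over a discrete valuation ring with uniformizer $\varpi$, the divisor cannot be made finite, because of components such as $1+\varpi t=0$. We remove these components one at a time by a norm construction over the henselization. We then descend from the henselization by Newton's method.

Throughout this section, except in the three facts below, $X$ is an affine $\Lambda$-scheme of finite type with a fixed closed embedding in an affine space.

\subsection{Three known results}

\begin{fact}[Jouanolou--Thomason, see {\cite[Proposition 4.4]{Wei89}}]\label{jouanolou}
A regular, separated, noetherian scheme $X$ admits a torsor $\widetilde X\to X$ under a vector bundle such that $\widetilde X$ is affine.
\end{fact}

Such torsors are trivial over affine schemes. Hence a morphism from an affine scheme to $X$ lifts to $\widetilde X$, and the lift may be prescribed on a closed subscheme. In particular, $\Sing\widetilde X(A)\to\Sing X(A)$ is a trivial Kan fibration for every $A$.

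\begin{fact}[See {\cite[Proposition 2.1.3]{AHW2}} and {\cite[\S2.1]{AHW1}}]\label{ahw}
A smooth $\Lambda$-scheme $X$ is $\A^1$-naive if and only if the following holds. For every \'etale map $A\to B$ of smooth $\Lambda$-algebras and every $f\in A$ with $A/f\cong B/f$, the functor $\Sing X$ takes the square formed by $A,B,A_f,B_f$ to a homotopy cartesian square. In that case $\T X\simeq\Lmot X$.
\end{fact}

\begin{fact}[See {\cite[Theorem 2.4.3]{AM}}]\label{am}
If $X$ is proper over a field $k$ and $L/k$ is finitely generated and separable, then $\cS(X)(L)\to\pi_0^{\A^1}(X)(L)$ is bijective.
\end{fact}

We will also use \emph{Nagata's substitution}. Let $Q\neq0$ be a polynomial in $N$ variables over a field $k$, let $A$ be a $k$-algebra, let $v\in A[t]^N$, and let $P\in A[t]$ be monic of positive degree. For $0\ll n_1\ll\dots\ll n_N$, the polynomial $Q(v_1+P^{n_1},\dots,v_N+P^{n_N})$ has leading coefficient in $k^\times$, since distinct monomials of $Q$ contribute distinct degrees.

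\subsection{Scaling and patching}

The first lemma is the device behind Quillen patching \cite{Qui} and Gromov's localization of sprays \cite[\S3.5]{Gro}.

\begin{lemma}\label{scale}
Let $f\in A$.
\begin{enumerate}[label=(\alph*)]
\item Let $a\in X(A)$, and let $H\in X(A_f[w])$ have initial value $a$. For $n\gg0$, $H(f^nw)$ comes from a homotopy over $A$ with initial value $a$.
\item If $H',H''\in X(A[w])$ have the same initial value and agree over $A_f$, then $H'(f^nw)=H''(f^nw)$ for $n\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The colimit of $A[w]\to A[w]\to\cdots$ under $w\mapsto fw$ is $A\times_{A_f}A_f[w]$. The functor $X$ commutes with fibre products and filtered colimits of rings.
\end{proof}

In particular, if $q$ is a chart and $n\gg0$, then
\begin{equation}\label{spray}
s(x,z)=r\bigl(i(x)+q(x)^nz\bigr)
\end{equation}
extends to a morphism $X\times\A^N\to X$ with $s(x,0)=x$.

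\begin{lemma}\label{rational}
Let $A$ be a localization of a polynomial ring $\Lambda[y]$, and let $H\in X(A[w])$. If $H(0)$ comes from $X(\Lambda)$, or lies in $X_q(A)$ for a chart $q$, then $H$ is inessential.
\end{lemma}

\begin{proof}
In the first case $H$ is defined over some $\Lambda[y]_f$. By Lemma \ref{scale}, $H(f^nw)$ is a parametrization for $n\gg0$, and $H$ factors through it. In the second case put $z_0=-i(H(0))/q(H(0))^n$. The homotopy $s(H(w),z_0+z)$ has initial value $r(0)$, and it gives back $H$ at $z=-z_0$.
\end{proof}

\begin{lemma}\label{patch}
Let $A\to B$ be a homomorphism of $\Lambda$-algebras. Let $f\in A$ be a nonzerodivisor in both rings, with $A/f\cong B/f$. Let $b\in X(B)$, and suppose that $b=r(v)$ over $B_f$, where $r\in X(A_f[z])$ and $v\in f^{-l}B^N$. For $m\gg0$ we can write $v=v_0+f^me$ with $v_0\in A_f^N$ and $e\in B^N$, and then
\[
G(w)=r(v_0+f^mw)
\]
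lies in $X(A[w])$. It satisfies $G(e)=b$ and $G\equiv b\pmod f$. If $r$ is defined over $\Lambda$, any $m>l\deg r$ will do.
\end{lemma}

\begin{proof}
By induction $A/f^j\cong B/f^j$ for all $j$, so $A_f/A\cong B_f/B$. This gives the decomposition of $v$. For $m$ large, or as in the last sentence, Taylor's formula at $v$ shows that $G-b$ has coefficients in $fB$. The coefficients of $G$ thus lie in $A_f$ and map into $B$, so they lie in $A$.
\end{proof}

\subsection{Liftable homotopies}

Call $H\in X(B[w])$ \emph{liftable} (over $B$) if, for every surjection of $\Lambda$-algebras $A\to B$ and every lift $a\in X(A)$ of $H(0)$, there is a lift of $H$ to $X(A[w])$ with initial value $a$. Call $H$ \emph{movable} if $H(w+w')$ is liftable over $B[w]$.

\begin{lemma}\label{formal}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item Liftability is preserved by base change $B\to B'$, and by substituting for $w$ polynomials over $B$ without constant term. In particular, movable homotopies are liftable.
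\item If $H(w,0)$ is liftable over $B$ and $H(w,w')$ is liftable over $B[w]$, then $H(w,w')$ is liftable over $B$.
\item If $H$ is liftable and $H(0)$ is inessential, then $H$ is inessential.
\item Let $B$ be finitely generated and let $S\subset B$ be multiplicative. If $H$ is liftable over $S^{-1}B$, then $H(fw)$ is liftable over $B$ for some $f\in S$. In the hypothesis, $\Lambda$ may be replaced by its localization at the elements that map into $S$.
\item Let $B$ be finitely generated. If $H\in X(B[t])$ is movable over $B_\m$ for all maximal ideals $\m$, then it is movable. Again $\Lambda$ may be localized.
\item Suppose that for every surjection $A\to B[w]$, every lift $a\in X(A)$ of $H$ becomes inessential over $A_g$ for some $g$ that maps to $1$. Then $H$ is movable.
\end{enumerate}
\end{lemma}

\begin{proof}
For base change, given a surjection $A'\to B'$, apply the hypothesis to $A'\times_{B'}B\to B$. The rest of (a), and (b), are immediate.

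For (c), write $H(0)=G(v)$ and map a polynomial ring over $\Lambda$ onto $B$. Lift first $v$ and then $H$. The lift involves only finitely many variables, so it is a parametrization.

For (d), choose a surjection $\Lambda[y]\to B$, and use $H(0)$ to extend it to $A=\cO(X)[y]$. Every lifting problem receives a map from this one, so it is enough to solve this one. It has a solution after inverting the preimage of $S$ in $A$, hence after inverting one element of that preimage. Now apply both parts of Lemma \ref{scale}.

For (e), consider the elements $c\in B$ for which $H(t+ct')$ is liftable over $B[t]$. They form an ideal by (a) and (b). By (d), no maximal ideal contains it.

For (f), write $a=G(e)$ over $A_g$, and let $\bar e\in B[w]^N$ be the image of $e$. Lift $\bar e(w+w')-\bar e(w)$ to $\delta\in A_g[w']^N$ with $\delta(0)=0$. Lemma \ref{scale}(a), applied to $G(e+\delta)$, gives the required lift.
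\end{proof}

\subsection{Divisors}

The next lemma is a weak, stabilized form of Gabber's presentation lemma \cite{CTHK}. A similar stabilization appears in \cite{Ban}. In Lemmas \ref{present} and \ref{lindel}, $\Lambda$ is a field or a discrete valuation ring, with residue field $\kappa$.

\begin{lemma}\label{present}
Let $T$ be a smooth, connected, affine $\Lambda$-scheme, let $q\in\cO(T)$ be a nonzerodivisor on $T_\kappa$, and let $\Gamma\neq\emptyset$ be a finite set of closed points of $T_\kappa$. There are an open neighbourhood $\Spec B$ of $\Gamma\times0$ in some $T\times\A^c$, coprime polynomials $f,g\in\Lambda[y]$, and an \'etale map $\Lambda[y]_g\to B$, such that $fB=qB$ and $\Lambda[y]_g/f\cong B/f$.
\end{lemma}

\begin{proof}
Embed $T$ in the hyperplane $y_d=1$ of some $\A^d$. Choose $\nu_1,\dots,\nu_c\in\cO(T)^d$ that give a basis of the normal space at each point of $\Gamma$. Replace $T$ by $T\times\A^c$, and consider $\pi^0(x,w)=x+\sum w_j\nu_j(x)$. This map to $\A^d$ is \'etale at $\Gamma$ and embeds $\Gamma$. Let $\Gamma'$ be the first infinitesimal neighbourhood of $\Gamma$ in $T_\kappa$. Any map that agrees with $\pi^0$ on $\Gamma'$ has the same two properties, so it induces isomorphisms of complete local rings at $\Gamma$.

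Let $D=V(q)\cup\Gamma'$, so that $\dim D_\kappa\leq d-1$. To each of finitely many generators of $\cO(T_\kappa)$, apply a monic polynomial that kills it on $\Gamma'$. This gives functions $g_1,\dots,g_l$ that vanish on $\Gamma'$ and define a finite map. Then $(\pi^0_1,\dots,\pi^0_{d-1},g_1,\dots,g_l)$ is finite on $D_\kappa$, and its entries are algebraically dependent there if $l\geq1$. By Nagata's substitution, we may subtract powers of $g_l$ from the other entries and then discard $g_l$, keeping finiteness. We repeat this $l$ times and lift to $T$. The result is a map $\pi'\colon T\to\A^{d-1}$ that is finite on $D_\kappa$ and has the required restriction to $\Gamma'$.

Shrink $T$ so that $\pi'|_D$ is quasi-finite. By Zariski's main theorem, $D$ is open in a finite $\A^{d-1}$-scheme $\overline D$. Choose a function on $\overline D$ that equals $\pi_d^0$ on $\Gamma'$ and vanishes at the other points over $\pi'(\Gamma)$. Extend its restriction to $D$ to a function $\pi_d$ on $T$, and put $\pi=(\pi',\pi_d)$. For $x\in\Gamma$, the fibre of the finite map $\overline D\to\A^d$ over $\pi(x)$ maps isomorphically to that point. By Nakayama's lemma, $\overline D\to\A^d$ is a closed immersion over a neighbourhood of $\pi(\Gamma)$.

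It follows that, for any neighbourhood $T'$ of $\Gamma$, the map $V(q)\cap T'\to\A^d$ is a closed immersion over some $\A^d_g\supset\pi(\Gamma)$. Comparing complete local rings, we see that the ideal of the image is invertible near $\pi(\Gamma)$ and pulls back to $(q)$ near $\Gamma$. After shrinking $T'$ and $\A^d_g$, it is generated by a polynomial $f$, which we may take coprime to $g$. Take $\Spec B=T'\cap\pi^{-1}(\A^d_g)$.
\end{proof}

This gives the analogue of Lindel's descent argument \cite{Lin}.

\begin{lemma}\label{lindel}
Assume that every point of $X_\kappa$ lies in $X_q$ for some chart $q$ of $X$. Let $B$ be a smooth $\Lambda$-algebra which is a domain, and let $h\in B$ be a nonzerodivisor in $B\otimes\kappa$. If $H\in X(B[t])$ is inessential over $B_h[t]$, then it is inessential over $B_\m[t]$ for every closed point $\m$ of $\Spec(B\otimes\kappa)$.
\end{lemma}

\begin{proof}
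Apply Lemma \ref{present} to $h$ and $\Gamma=\{\m\}$, obtaining $\Lambda[y]_g\to B'$. By Lemma \ref{patch}, the pullback of $H$ to $B'[t]$ factors through some $G\in X(\Lambda[y]_g[t,w])$. By Lemma \ref{rational}, $G$ becomes inessential when $\Lambda[y]_g$ is localized at the image of $(\m,0)$. Restrict to $\Spec B_\m\times0$.
\end{proof}

The last lemma of this section sends part of a finite divisor to infinity.

\begin{lemma}\label{infinity}
Let $(A,\m)$ be a regular local ring, let $0\neq I\subset\m$ be an ideal, and let $M\geq1$. Let $F\in A[t]$ be monic. Suppose that $F\equiv PP'\pmod I$, where $P,P'\in(A/I)[t]$ are monic and $P'$ is comaximal with $tP$. Then there are $0\neq u\in A[\tau]$ and an open immersion of $A$-schemes
\[
j\colon\Spec A[\tau]/u^M\to\Spec A[t]/F^M
\]
such that $j^*F$ generates $(u)$, and such that modulo $I$ we have $(u)=(P(\tau))$ and $j^*t=\tau$.
\end{lemma}

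\begin{proof}
The scheme of factorizations of $F$ into two comaximal monic factors is \'etale over $A$. Near the given $A/I$-point it is open in some $\Spec A[\xi]/\phi(\xi)$. If $a\in A$ lifts the value of $\xi$, then $\phi(a)\in I$ and the point lifts to $A/\phi(a)$. Hence the factorization lifts to $A/\epsilon$ for some $0\neq\epsilon\in I$, and therefore to $A/\epsilon^2$. Write
\[
F^M=E_1E_2+\epsilon^2E_3,
\]
where $E_1,E_2$ are monic lifts of the $M$-th powers of the two factors. They are comaximal, so there is $c\in A[t]$ with $cE_1\equiv t\pmod{E_2}$. On the open subscheme $Y=D(\epsilon)\cup D(E_2)$ of $\Spec A[t]/F^M$, define
\[
\theta=t+cE_1/\epsilon=t-\epsilon cE_3/E_2 .
\]

We study $\theta\colon Y\to\Spec A[\tau]$ over the completion $\hat A$. There $F=F_1F_2$ with $E_j\equiv F_j^M\pmod{\epsilon^2}$, by Hensel's lemma. With $C_j=\hat A[t]/F_j^M$, we have
\[
Y_{\hat A}=\Spec C_1\sqcup\Spec C_2[1/\epsilon].
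\]
The elements $\theta\in C_1$ and $\beta=\epsilon t+cE_1\in C_2$ are congruent to $t$ modulo $\epsilon$, so they generate these $\hat A$-algebras. Moreover $\beta$ is a unit because $P'(0)$ is one, and $\theta=\beta/\epsilon$ in $C_2[1/\epsilon]$. Put
\[
u_1=\Nm_{\hat A[t]/F_1}(\tau-\theta),\qquad u_2=\Nm_{\hat A[t]/F_2}(1-\epsilon\tau/\beta).
\]
Since $u_2\equiv1\pmod\epsilon$, the element $\epsilon$ is invertible modulo $u_2$, and $u_2$ is comaximal with the monic polynomial $u_1$. By the Cayley--Hamilton theorem, $\theta$ identifies $C_1$ with $\hat A[\tau]/u_1^M$ and $C_2[1/\epsilon]$ with $\hat A[\tau]/u_2^M$. It identifies their quotients by $F$ with the quotients by $u_1$ and $u_2$.

By faithful flatness, $\theta$ is a closed immersion and the ideal of $Y\cap V(F)$ in $A[\tau]$ is invertible. As $A[\tau]$ is factorial, this ideal has a generator $u$, and the ideal of $Y$ is $(u^M)$. Let $j$ be the inverse of $\theta$. Modulo $I$ we have $Y=\Spec(A/I)[t]/P^M$ and $\theta=t$, which gives the last assertions.
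\end{proof}

\section{Retract rational varieties}\label{fields}

In this section $\Lambda=k$ is an arbitrary field.

\subsection{Existence of charts}

The following lemma replaces the general position argument of \cite[Lemma 3.1]{BR}, which needs an infinite field.

\begin{lemma}\label{curve}
Let $\Omega\subset\A^d_k$ be the complement of a closed set $W$ of codimension at least $2$. Let $R$ be a semilocal $k$-algebra, $o\in\Omega(k)$ and $a\in\Omega(R)$. There is $\gamma\in\Omega(R[t])$ with $\gamma(0)=o$ and $\gamma(1)=a$.
\end{lemma}

\begin{proof}
After an automorphism of $\A^d$ we have coordinates $(w,s)$, with $s$ a single variable, such that $W\subset V(g,h)$. Here $0\neq g\in k[w]$, and $h\in k[w,s]$ is monic in $s$, say of degree $e$. Call a maximal ideal of $R[t]$ \emph{small} if it lies over a maximal ideal of $R$ and its residue field has at most $e$ elements. There are finitely many small ideals. Choose a monic multiple $P$ of $t(t-1)$ lying in all of them. Choose $(w^0,s^0)\in R[t]^d$ with values $o$ at $t=0$ and $a$ at $t=1$, and with value $o$ at each small ideal not containing $t(t-1)$.

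By Nagata's substitution there is $w\equiv w^0\pmod P$ such that $g(w)$ has invertible leading coefficient. Then $R[t]/g(w)$ is finite over $R$. Consider its finitely many maximal ideals that are not small and do not contain $t(t-1)$. At each of them, some value of $s$ makes $h(w,s)$ non-zero. Choose $s\in R[t]$ with these values, congruent to $s^0$ modulo $t(t-1)$ and modulo the small ideals. For $\gamma=(w,s)$, the closed subset $\gamma^{-1}(W)$ of $V(g(w))$ contains no closed point, so it is empty.
\end{proof}

\begin{lemma}\label{onechart}
If $X$ is a smooth, proper, retract rational variety, then the affine variety $\widetilde X$ of Fact \ref{jouanolou} has a chart.
\end{lemma}

\begin{proof}
Let $\rho\colon\A^N\dashrightarrow X$ be a rational retraction, with rational section $\iota$. After a translation, no coordinate $z_j$ vanishes identically on the image of $\iota$. Let $\mathcal V\subset k(z)$ be the ring of the valuation that sends a polynomial to its lexicographically least exponent. As $X$ is proper, $\rho$ extends to $\Spec\mathcal V$, which it maps into an affine open set. The substitution $z_j=y_jy_{j+1}^n\cdots y_N^{n^{N-j}}$ is an automorphism of the torus, and any given element of $\mathcal V$ is regular at $y=0$ for $n\gg0$. So we may assume that $\rho$ is defined at the origin. By properness, it is defined outside a set of codimension at least $2$.

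Over a dense open set $U\subset X$ we have $\widetilde X|_U\cong U\times\A^c$. Let $R$ be the local ring of $\A^{N+c}$ at the image under $\iota\times\mathrm{id}$ of the generic point of $\widetilde X$. Then $\rho\times\mathrm{id}$ defines $a\in\widetilde X(R)$. By Lemma \ref{curve}, a homotopy over $R$ joins $\rho(0)$ to the image of $a$ in $X$. It lifts to a homotopy joining a $k$-point of $\widetilde X$ to $a$. By Lemma \ref{rational}, $a$ is inessential. Hence so is the generic point of $\widetilde X$, and this spreads out to a chart.
\end{proof}

\emph{For the rest of the section, $X$ is a smooth affine variety that has a chart.} The next result is a variant of Banecki's theorem \cite{Ban}, with retractions defined on a whole affine space.

\begin{proposition}\label{charts}
Every finite subset $\Gamma$ of $X$ lies in $X_q$ for some chart $q$. Hence every point of $X$ over a semilocal ring is inessential.
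\end{proposition}

\begin{proof}
Let $q$ be any chart. We may assume that $\Gamma$ consists of closed points and contains the $k$-point $r(0)$. Apply Lemma \ref{present} to $(X,q,\Gamma)$, obtaining $\pi\colon\Spec B\to\A^d_g$ and $f$. Apply Lemma \ref{patch} to the projection $b\colon\Spec B\to X$, which equals $r(i(b))$ over $B_f$. We get $G=r(v_0+f^mw)\colon\A^d_g\times\A^N\to X$ with $b=G\circ(\pi,e)$.

Glue $\A^d_g\times\A^N$, with fibre coordinates $w$, to $\A^d_f\times\A^N$, with fibre coordinates $v$, by the rule $v=v_0+f^mw$. The result is a torsor $E$ under a vector bundle on $\Omega=\A^d\setminus V(f,g)$. The maps $G$ and $r$ glue to a morphism $E\to X$. Let $R$ be the semilocal ring of $\A^d_g\times\A^N$ at $(\pi,e)(\Gamma\times0)$. This finite set contains a $k$-point. By Lemma \ref{curve}, and by lifting from $\Omega$ to $E$, a homotopy over $R$ joins that point to the canonical element of $E(R)$. By Lemma \ref{rational}, $G$ is inessential over $R$. Pulling back to $X\times0$, we find that the identity of $X$ is inessential near $\Gamma$.
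\end{proof}

\begin{lemma}\label{monic}
Let $0\neq q\in\cO(X)$. Every parametrization $G$ factors through a parametrization $G'$ such that $q\circ G'$ has leading coefficient in $k^\times$ with respect to each variable.
\end{lemma}

\begin{proof}
Take $s$ as in \eqref{spray}, for a chart that does not vanish at $G(0)$. Then $s(G(v),z)$ is dominant, so we may assume that $q\circ G\neq0$. Put $\sigma=v_0+\dots+v_N$, with a new variable $v_0$, and take $G'=G(v_1+\sigma^{n_1},\dots,v_N+\sigma^{n_N})$ as in Nagata's substitution. We recover $G$ on the hyperplane $\sigma=0$.
\end{proof}

\subsection{Lifting homotopies over a field}

We first restate Lemma \ref{patch} in terms of jets.

\begin{lemma}\label{jets}
For each chart $q$ there is $M\geq2$ with the following property. Let $A$ be a noetherian domain over $k$, let $0\neq u\in A$, and let $\xi\in X(A/u^M)$ be such that $q(\xi)$ generates $(u)$. Then there is $G\in X(A[w])$ such that, whenever $C$ is an $A$-algebra in which $u$ is a nonzerodivisor, each $x\in X(C)$ with $x\equiv\xi\pmod{u^M}$ and $q(x)C=uC$ has the form $G(e)$.
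\end{lemma}

\begin{proof}
Choose $l$ such that $q^li$ is regular on $X$. Put $m=l\deg r+1$ and $M=m+l+1$. By smoothness, $\xi$ lifts to a point $\hat\xi$ over the $u$-adic completion $\hat A$, and $q(\hat\xi)/u$ is a unit. Lemma \ref{patch}, applied to $\hat\xi=r(i(\hat\xi))$, gives $G=r(v_0+u^mw)$. For $x$ as in the statement, the units $q(x)/u$ and $q(\hat\xi)/u$ agree in $C/u^{M-1}$. So $u^li(x)$ and $u^li(\hat\xi)$ agree there too. This means that $i(x)-v_0\in u^mC^N$.
\end{proof}

The next proposition plays the role of Horrocks' theorem \cite{Hor}.

\begin{proposition}\label{horrocks}
Let $B$ be the localization of a finitely generated $k$-algebra at a prime, and let $H\in X(B[t])$. If $q(H)$ has invertible leading coefficient for some chart $q$, then $H$ is inessential and movable.
\end{proposition}

\begin{proof}
Write $B=O/\mathfrak b$ with $O=k[y]_\p$. Let $\mathfrak a$ be the kernel of the surjection $\cO(X)\otimes O[t]\to B[t]$ given by $H$, and let $C$ be the localization of the source at $1+\mathfrak a$. Then $C$ is a domain, $\mathfrak aC$ lies in its Jacobson radical, and $C/\mathfrak a=B[t]$. We will show that the canonical point $x\in X(C)$ is inessential.

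This suffices. Indeed, given a surjection $A'\to B[t]$ and a lift of $H$ to $A'$, lifting $y$ and $t$ gives a map $\cO(X)[y,t]\to A'$. The finitely many denominators that occur in the factorization of $x$ are units in $B[t]$. So they are units in some $A'_g$ with $g$ mapping to $1$, and Lemma \ref{formal}(f) applies.

\emph{Step 1: a family of divisors.} Let $P$ be the monic associate of $q(H)$, and take $M$ from Lemma \ref{jets}. The ring $B[t]/(tP)^M$ is semilocal. By Proposition \ref{charts} there is a chart $q_1$, with maps $r_1$ and $i_1$, such that $q_1(H)$ is a unit in it. Choose $v\in O[t]^N$ that maps to $i_1(H)$ in this ring, where we may assume $N\geq1$. By Nagata's substitution, with high powers of a monic lift of $tP$, we may assume that
\[
F=\lambda\, q(r_1(v+z))\in O[z][t]
\]
is monic for some $\lambda\in k^\times$. Let $A=O[z]_{(\p,z)}$ and $I=(\mathfrak b,z)$, so that $A/I=B$. In $B[t]$ we have $F\equiv\lambda q(H)\pmod{(tP)^M}$. Hence $F\equiv PP'\pmod I$, where $P'$ is monic and comaximal with $tP$.

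Take $u$ and $j$ from Lemma \ref{infinity}, and put $\xi=j^*r_1(v+z)\in X(A[\tau]/u^M)$. Then $q(\xi)$ generates $(u)$. Lemma \ref{jets} provides $G\in X(A[\tau,w])$, and $G$ is inessential by Lemma \ref{rational} and Proposition \ref{charts}.

\emph{Step 2: the point $x$ factors through $G$.} Write $q$ for the non-zero element $q(x)\in C$. In $C/q^M$ the element $q_1(x)$ is a unit, and $i_1(x)-v$ vanishes modulo $\mathfrak a$. Lift $i_1(x)-v$ to a tuple $\zeta$ with entries in $\mathfrak aC$. The rule $z\mapsto\zeta$ defines a map $A[t]\to C$ that carries $I$ into $\mathfrak aC$. Modulo $q^M$, it sends $r_1(v+z)$ to $x$ and $F$ to $\lambda q$.

We obtain a morphism $\Spec C/q^M\to\Spec A[t]/F^M$. It sends all closed points into $V(I,P)$, so it factors through $j$. The resulting map $A[\tau]/u^M\to C/q^M$ sends $\xi$ to $x$, sends $u$ into $(q)$, and sends $\tau$ to $t$ modulo $\mathfrak a$. Lift it to a map $A[\tau]\to C$ that sends $\tau$ into $t+\mathfrak aC$. The image of $u$ is $qc$ for some $c\in C$. Modulo $\mathfrak a$, both $u$ and $q$ generate $(P)$. So $c$ is a unit modulo $\mathfrak a$, and hence a unit. By Lemma \ref{jets}, $x=G(e)$.
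\end{proof}

\begin{proposition}\label{fieldhep}
Every homotopy over a smooth $k$-algebra $B$ is liftable.
\end{proposition}

\begin{proof}
Let $G'$ be a parametrization with the property in Lemma \ref{monic}, for a chart $q$. By Proposition \ref{horrocks} and Lemma \ref{formal}(e), $G'$ is movable in each variable over the ring of the other variables. By Lemma \ref{formal}(a) and (b), $G'(v+w)$ is liftable over $k[v]$. Every inessential homotopy factors through such a $G'$, so it is movable by Lemma \ref{formal}(a).

By Lemma \ref{formal}(b) it is enough to treat $H\in X(B[t])$, and we may assume that $B$ is a domain. By Proposition \ref{charts}, $q(H)\neq0$ for some chart $q$. Proposition \ref{horrocks}, over the fraction field of $B$, shows that $H$ is inessential over some $B_h[t]$ with $h\neq0$. By Lemma \ref{lindel} it is inessential over $B_\m[t]$ for every maximal ideal $\m$. It is therefore movable over every $B_\m$, and Lemma \ref{formal}(e) applies.
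\end{proof}

By base change, the same holds over filtered colimits of smooth algebras.

\begin{corollary}\label{fieldnbhd}
If $x\in X(A)$ is inessential modulo an ideal $I$, then it is inessential over $A_g$ for some $g\in1+I$.
\end{corollary}

\begin{proof}
It is enough to treat the universal case. There $G$ is a parametrization, $A=\cO(X)[v]$, the point $x$ is the canonical one, and $I$ is the ideal $J$ of the graph of $G$. Lift $G(v+w)$ to $\Phi\in X(A[w])$ with $\Phi(0)=x$. Take a chart with $q(G(0))=1$, and put $g=q(\Phi(-v))\in1+J$. Over the smooth algebra $A_g$, the homotopy $\Phi((t-1)v)$ joins an inessential point to $x$. Apply Proposition \ref{fieldhep} and Lemma \ref{formal}(c).
\end{proof}

In the universal case the conclusion can be normalized. Write $x=G'(e')$ over $A_g$, let $e_0(v)$ be the class of $e'$ modulo $J$, and put $G_1(v,z)=G'(e_0(v)+z)$. Then
\begin{equation}\label{normal}
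G_1(v,0)=G(v),\qquad x=G_1(v,e)\ \text{ for a tuple $e$ with entries in }JA_g .
\end{equation}

\section{Schemes with retract rational fibres}\label{dvr}

In the first two subsections, $\Lambda$ is a discrete valuation ring with uniformizer $\varpi$, fraction field $K$ and residue field $\kappa$. We let $X$ be a smooth affine $\Lambda$-scheme such that $X_K$ and $X_\kappa$ are varieties that have charts. No relation between these charts is assumed. A bar denotes reduction modulo $\varpi$.

\subsection{Lifting from the closed fibre}

\begin{lemma}\label{special}
Every parametrization of $X_\kappa$ lifts to $X$. More precisely, if $G(v)$ is a parametrization of $X$ and $\bar G_1(v,z)$ is one of $X_\kappa$ with $\bar G_1(v,0)=\bar G(v)$, then there is a lift $G_1$ with $G_1(v,0)=G(v)$.
\end{lemma}

\begin{proof}
A $\kappa$-point lifts to the henselization $\Lambda^h$. The lift is inessential in $X_K$ by Proposition \ref{charts}, so Lemma \ref{patch} gives a lift to $\Lambda$. Hence the first assertion follows from the second.

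Choose a chart $q$ of $X_K$, scaled so that $q\in\cO(X)$ and $\bar q\neq0$. By Lemma \ref{monic}, $\bar G_1=G'(\nu(v,z))$, where $\bar q\circ G'$ has constant leading coefficient in each variable. It is enough to lift $G'(\nu(v,0)+w)$ with initial value $G$, and we do so one variable at a time. We are thus given a polynomial ring $A$ over $\Lambda$, a point $a\in X(A)$, and $\bar H\in X(\bar A[t])$ with initial value $\bar a$, such that $\bar q(\bar H)$ has leading coefficient in $\kappa^\times$. We must lift $\bar H$ with initial value $a$.

Let $A^h$ and $B$ be the henselizations of $A$ and $A[t]$ along $\varpi$. The pair $(\bar H,a)$ is a point of $X(A[t]/\varpi t)$. Points of smooth affine schemes lift along henselian pairs \cite{Elk}, so its image in $X(B/\varpi t)$ lifts to some $b\in X(B)$. Put $\beta=t\,q(b)$. The ring $B/\beta$ is the henselization of an $A^h$-algebra of finite type whose reduction $\bar A[t]/\bar\beta$ is finite over $\bar A$. By Zariski's main theorem, $B/\beta$ is finite over $A^h$. By Nakayama's lemma, $\beta B$ contains a monic polynomial $u\in A^h[t]$ of degree $\deg\bar\beta$. Then $u/\beta$ is a unit, since it is one modulo $\varpi$. Also $A^h[t]/u$ is already henselian, so it equals $B/u$.

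Thus $A^h[t]\to B$ is an isomorphism modulo the nonzerodivisor $f=\varpi u$, and over $B_f$ the point $b$ lies in the chart of $X_K$. Lemma \ref{patch} gives $H'\in X(A^h[t])$ with $H'\equiv b\pmod f$. This is a lift of $\bar H$ with initial value $a$.

The homotopy $H'$ is defined over an \'etale $A$-algebra $A'$ with $\bar A'=\bar A$. Choose a surjection $A[y]\to A'$, $y\mapsto y'$. By Proposition \ref{fieldhep} over $K$, there is $r\in X(A_K[y,t])$ with $r(y,0)=a$ and $r(y',t)=H'$. Apply Lemma \ref{patch} to $A[t]\to A'[t]$, with $f=\varpi$ and $v=y'$. For $y_0$ over $A$ close enough to $y'$, the homotopy $r(y_0,t)$ is the required lift.
\end{proof}

\begin{proposition}\label{nbhd}
If $x\in X(A)$ is inessential modulo an ideal $I$, then it is inessential over $A_g$ for some $g\in1+I$.
\end{proposition}

\begin{proof}
Again we treat the universal case. Let $G$ be a parametrization, and let $O$ be the localization of $\cO(X)[v]$ at the functions equal to $1$ on the graph of $G$. Let $J\subset O$ be the ideal of the graph. We must show that the canonical point $x\in X(O)$ is inessential. Note that $J\cap\varpi O=\varpi J$, because $O/J=\Lambda[v]$ is flat.

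By \eqref{normal} over $\kappa$, we have $\bar x=\bar G_1(v,\bar e)$, where $\bar G_1(v,0)=\bar G$ and $\bar e$ has entries in $\bar J$. Lift $\bar G_1$ to $G_1$ as in Lemma \ref{special}. We claim that for every $M\geq 1$ there is a tuple $e$ with entries in $J$ such that
\begin{equation}\label{close}
x\equiv G_1(v,e)\pmod{\varpi^MJ}.
\end{equation}
For $M=1$, any lift of $\bar e$ with entries in $J$ will do. If $e$ works for $M$, the error modulo $\varpi^{M+1}J$ is an element of $\bar x^*T_{X_\kappa}\otimes(\varpi^MJ/\varpi^{M+1}J)$. Differentiating $\bar x=\bar G_1(v,\bar e)$ in the direction of $X_\kappa$ shows that $\partial_z\bar G_1(v,\bar e)$ maps onto $\bar x^*T_{X_\kappa}$. So the error can be removed by changing $e$ by elements of $\varpi^MJ$. This proves the claim.

Now let $J_1\subset\cO(X)[v,z]$ be the ideal of the graph of $G_1$, and apply \eqref{normal} to $G_1$ over $K$. We obtain an identity
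\[
x=G_2(v,z,e'/g^l),\qquad G_2(v,z,0)=G_1(v,z),
\]
where $g-1$ and the entries of $e'$ lie in $J_1\otimes K$. After rescaling the last group of variables, $G_2$ is defined over $\Lambda$ (Lemma \ref{scale}). Choose $M$ such that $\varpi^M(g-1)$ and the entries of $\varpi^Me'$ lie in $J_1$, and then choose $e$ as in \eqref{close}. The substitution $z\mapsto e$ carries $J_1$ into $\varpi^MJ$. So it carries $g$ into $1+J\subset O^\times$ and $e'$ into $O$. The identity above then shows that $x$ is inessential over $O$.
\end{proof}

\begin{corollary}\label{flows}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item If $A$ is semilocal and $\varpi$ lies in its Jacobson radical, every point of $X(A)$ is inessential. In particular, every point of $X_\kappa$ lies in $X_q$ for a chart $q$ of $X$.
\item Inessential homotopies are movable.
\item For every parametrization $G$ there is a movable homotopy $\Phi(x,v,w)$ over $\cO(X)[v]$ with $\Phi(x,v,0)=x$ and $\Phi(G(v),v,w)=G(v+w)$.
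\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Proposition \ref{charts}, Lemma \ref{special} and Proposition \ref{nbhd} with $I=(\varpi)$. Part (b) follows from Proposition \ref{nbhd} and Lemma \ref{formal}(f).

For (c), put $A=\cO(X)[v]$. Proposition \ref{nbhd} gives \eqref{normal} over $\Lambda$. By Lemma \ref{scale}, some $G_1(v+g^nw,e)$ extends to $\Psi\in X(A[w])$ with $\Psi(0)=x$. By (b), $\Psi$ is movable over $A_g$. By Lemma \ref{formal}(d), $\Psi(w+g^{m}w')$ is liftable over $A[w]$ for some $m$. After the base change $w\mapsto g^mw$, this says that $\Phi=\Psi(g^mw)$ is movable. On the graph of $G$ we have $g=1$ and $e=0$, which gives the last identity.
\end{proof}

\subsection{Homotopies over a discrete valuation ring}

Let $V$ be the local ring of a smooth $\Lambda$-scheme of relative dimension at least $1$, at a generic point of its closed fibre. Let $V^h$ be its henselization.

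\begin{lemma}\label{norm}
Every $H\in X(V^h[t])$ is inessential.
\end{lemma}

\begin{proof}
The ring $V$ is essentially \'etale over some $V_0=\Lambda[y]_{(\varpi)}$, whose residue field is infinite. So $V^h=V_0^h[\xi]/h$, where $h$ is monic and $\bar h$ is irreducible and separable. Put $A=V_0^h[\xi]_{(\varpi,h)}$.

\emph{Step 1: every homotopy $G$ over $A$ is inessential.} The point $G(0)$ is inessential by Corollary \ref{flows}(a). By Proposition \ref{fieldhep} and Lemma \ref{formal}(c), $G$ is inessential in $X_K$. Let $A_0$ be the localization of $V_0[\xi]$ at the maximal ideal defined by $\varpi$ and $\bar h$. It is a local ring of an affine space over $\Lambda$, and $\bar A_0=\bar A$. By Lemma \ref{patch} with $f=\varpi$, $G$ factors through a homotopy over $A_0$. That homotopy is inessential by Lemma \ref{rational} and Corollary \ref{flows}(a).

\emph{Step 2: reduction to one polynomial.} The homotopy $\bar H$ is inessential, by Propositions \ref{charts} and \ref{fieldhep} and Lemma \ref{formal}(c). By Lemma \ref{special} and Proposition \ref{nbhd}, $H$ is inessential over $V^h[t]_g$ for some $g\equiv1\pmod\varpi$. The irreducible factors of $g$ can be scaled to lie in $1+\varpi tV^h[t]$. Distinct ones are comaximal, since $\varpi$ is invertible modulo each of them. By induction it is enough to prove the following. \emph{Let $u\in1+\varpi tV^h[t]$ be irreducible and let $u'$ be comaximal with $u$. If $H$ is inessential over $V^h[t]_{uu'}$, then it is inessential over $V^h[t]_{u'}$.}

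\emph{Step 3: separating the conjugates of $u$.} Let $V_1$ be a finite, unramified Galois extension of $V_0^h$ containing $V^h$. Let $\xi_1,\dots,\xi_d\in V_1$ be the roots of $h$, where $\xi_1$ is the class of $\xi$, and let $u_1=u,\dots,u_d$ be the corresponding conjugates of $u$. Since $V_0^h$ is henselian and $u$ is irreducible, all roots of all the $u_j$ have the same valuation. So there is a monic polynomial $\chi$ over $V_1$, with $\chi(0)$ a unit, that vanishes at every quotient of two such roots. For $\lambda\in V_0^h$ put
\[
c_j=\bigl(1+\lambda(\xi-\xi_j)\bigr)\prod_{i\neq j}\frac{\xi-\xi_i}{\xi_j-\xi_i}\ \in\ A_1=V_1\otimes_{V_0^h}A .
\]
We claim that, for suitable $\lambda$, the polynomials $u_j(c_jt)$ are pairwise comaximal in $A_1[t]$.

We check this over the localization of $A_1$ at each of its maximal ideals $(\varpi,\xi-\xi_l)$. Let $i\neq j$, and say $i\neq l$. If $j=l$, then $c_i=\rho c_j$ with $\rho$ in the maximal ideal, so $\chi(\rho)$ is a unit. If $j\neq l$, we cancel the common factor $\xi-\xi_l$. Provided $1+\lambda(\xi_l-\xi_j)$ is a unit, we get $c_i=\rho c_j$, where the residue of $\rho$ is a fixed non-zero multiple of the residue of
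\[
\frac{1+\lambda(\xi_l-\xi_i)}{1+\lambda(\xi_l-\xi_j)} .
\]
This is a non-constant function of $\bar\lambda$. Avoiding finitely many values of $\bar\lambda$, we can make $\chi(\rho)$ a unit in all cases. At a common zero of $u_i(c_it)$ and $u_j(c_jt)$ we would have $\varpi\neq0$, and $\rho$ would be a quotient of two roots. Then $\chi(\rho)$ would vanish there, which is impossible. This proves the claim.

\emph{Step 4: taking the norm.} Put $A'=V^h\otimes_{V_0^h}A$ and $c=c_1\in A'$. Let $f=\prod_ju_j(c_jt)\in A[t]$ be the norm of $u(ct)$. The map $A[t]/f\to A'[t]/u(ct)$ is an isomorphism, because after extension to $A_1$ it is the Chinese remainder isomorphism. Let $B$ be obtained from $A'[t]$ by inverting $u'(ct)$ and $f/u(ct)$. Both are units modulo $u(ct)$, so $A[t]/f\cong B/f$.

By hypothesis, $H(ct)$ is inessential over $B_f$. By Lemma \ref{patch}, $H(ct)\in X(B)$ factors through an element of $X(A[t,w])$. It is therefore inessential, by Step 1. Finally substitute $\xi=\xi_1$. Then $c_1$ becomes $1$ and the other $c_j$ become $0$. We obtain a homomorphism $B\to V^h[t]_{u'}$ that takes $H(ct)$ to $H$.
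\end{proof}

\begin{proposition}\label{descent}
Every $H\in X(V[t])$ is inessential.
\end{proposition}

\begin{proof}
By Lemma \ref{norm}, $H=G(v')$ over some \'etale neighbourhood of $V$. Write this neighbourhood as $O/\phi$, where $O=V[\xi]_{(\varpi,\xi)}$, and $\phi\in V[\xi]$ has $\phi(0)\in(\varpi)$ and $\phi'(0)\in V^\times$. Lift $v'$ to $v\in O[t]^N$. Take $\Phi$ from Corollary \ref{flows}(c), and put
\[
H_1=\Phi(H,v,-v)\in X(O[t]).
\]
Then $H_1\equiv G(0)\pmod\phi$. Let $d$ bound the degrees in $t$ of the coordinates of $H_1$.

Newton's substitution $\xi\mapsto\xi-\phi/\phi'$ is a $V$-algebra endomorphism $\nu$ of $O$ with $\nu(\phi)\in(\phi^2)$. Replacing $v$ by $\nu(v)$ replaces $H_1$ by $\nu(H_1)$, and so does not increase its degree. After iterating, we may assume that $H_1\equiv G(0)\pmod{\phi^d}$. Then $H_1(t)=H_2(\phi t)$ for some $H_2\in X(O[t])$.

The homotopy $H_2$ is defined over a smooth $\Lambda$-algebra. By Proposition \ref{fieldhep} over $K$ and Lemma \ref{formal}(d), $H_2(\varpi^nt)$ is liftable for some $n$. A high iterate of $\nu$, followed by $\xi\mapsto0$, is a $V$-algebra map $O\to V$ that sends $\phi$ into $(\varpi^n)$. Apply it to $v$ and $H_1$. Then $H_1\in X(V[t])$ is liftable by Lemma \ref{formal}(a). It is inessential by Corollary \ref{flows}(a) and Lemma \ref{formal}(c).

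Since $\Phi$ is movable, the homotopy $\Phi(H,v,-v+\tau v)$ is liftable over $V[t]$. It joins $H_1$ to $H$. So $H$ is inessential, again by Lemma \ref{formal}(c).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We prove an affine version first.

\begin{theorem}\label{affine}
Let $\Lambda$ be a field or a Dedekind domain. Let $X$ be a smooth affine $\Lambda$-scheme, each fibre of which is a variety that has a chart. Then the conclusions of Theorem \ref{main} hold for $X$.
\end{theorem}

\begin{proof}
(1) Localize $\Lambda$ at the prime under the maximal ideal of $R$. Parametrizations exist, by Lemma \ref{special} if $\Lambda$ is not a field, so $X(R)\neq\emptyset$. Two $R$-points form a point of $X(R\times R)$, which is inessential by Proposition \ref{charts} or Corollary \ref{flows}(a). So both factor through the same parametrization, and we join them by a line in the affine space.

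(2) We first show that every homotopy over a smooth $\Lambda$-algebra $B$ is liftable. By Lemma \ref{formal}(b) and (e), it is enough to show that each $H\in X(B[t])$ is movable over each $B_\m$, and we may localize $\Lambda$ at the prime under $\m$. If $\Lambda$ is now a field, we use Proposition \ref{fieldhep}. Otherwise we may adjoin a variable to $B$ and shrink, so that $B$ and $\bar B$ are domains and $\dim\bar B\geq1$. By Proposition \ref{descent}, $H$ is inessential over $B_h[t]$ for some $h$ with $\bar h\neq0$. By Lemma \ref{lindel} and Corollary \ref{flows}, it is inessential over $B_\m[t]$, and so movable over $B_\m$.

Now let $A\to B=A/I$ be a surjection of smooth algebras, and let $Z_n\subset\A^n_A$ be defined by the ideal $t_1\cdots t_nI$. Compatible polynomials on the coordinate hyperplanes and on $\A^n_B$ glue to a function on $Z_n$. So a lifting problem for an $n$-dimensional horn is a morphism $Z_n\to X$, and we must extend it to $\A^n_A$. We argue by induction on $n$, for all surjections at once. The case $n=1$ is the liftability just proved.

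The scheme $Z_{n+1}$ is the union of $\A^n_A\times0$ and $Z_n\times\A^1$. By the inductive hypothesis for $A[t_{n+1}]\to B[t_{n+1}]$, the given map on $Z_n\times\A^1$ extends to $\A^{n+1}_A$. As a homotopy over $Z_n$, it is therefore the base change of a homotopy over the smooth scheme $\A^n_A$. Hence it is liftable. We lift it to $\A^n_A$ with the given initial value, and this is the required extension.

(3) We check the criterion of Fact \ref{ahw}. The argument is in the spirit of the Mayer--Vietoris theorems for Karoubi--Villamayor $K$-theory \cite{Wei80}. Let $A\to B$ and $f$ be as in the criterion. We may assume that $A$ is a domain and $f\neq0$. Then $f$ is a nonzerodivisor in $B$, and $A/f^m\cong B/f^m$ for all $m$. Choose a surjection $A[y]\to B$, $y\mapsto b$, and put
\[
C=A_f[y]\times_{B_f}B\subset A_f[y].
\]
Choose tuples $a_m$ in $A$ with $a_m\equiv b\pmod{f^mB}$. The rings $C_m=A[(y-a_m)/f^m]$ are polynomial rings over $A$, and they form an increasing chain in $C$.

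Their union is $C$. Indeed, after subtracting an element of $A[y]$, an element of $C$ has the form $p/f^m$ with $p\in A[y]$ and $p(b)=0$. Then $p(a_m)\in f^mA$, so $p/f^m\in C_m$.

Adjoining variables does not change the homotopy type of $\Sing X$. Hence $\Sing X(A)\to\Sing X(C)$ and $\Sing X(A_f)\to\Sing X(A_f[y])$ are weak equivalences. As $X$ is affine,
\[
\Sing X(C)=\Sing X(A_f[y])\times_{\Sing X(B_f)}\Sing X(B).
\]
By (2), this is a pullback along a Kan fibration, so it is a homotopy pullback.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\widetilde X\to X$ as in Fact \ref{jouanolou}. By Lemma \ref{onechart}, Theorem \ref{affine} applies to $\widetilde X$. All three conclusions pass to $X$, because $\Sing\widetilde X(A)\to\Sing X(A)$ is a trivial Kan fibration for every $A$.
\end{proof}

\section{\texorpdfstring{$\A^1$}{A1}-connected varieties}\label{last}

We return to a field $k$. The link with Theorem \ref{affine} is that collapsing a principal open subset of any smooth affine variety factors through a variety that has a chart.

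\begin{lemma}\label{model}
Let $X$ be a smooth affine variety and let $0\neq q\in\cO(X)$. The map from $X$ to the quotient Nisnevich sheaf $X/X_q$ factors through a smooth affine variety $Z$ that admits a birational morphism from an affine space.
\end{lemma}

\begin{proof}
Embed $X$ in $\A^{1+n}=\Spec k[s,y_1,\dots,y_n]$ so that $s|_X=q$ and $y_1|_X=1$. The line $L=V(y)$ is disjoint from $X$. Let $I$ be the ideal of $X\sqcup L$, and put
\[
Z=\Spec k[s,y][s^{-2}I].
\]
Away from $X\sqcup L$, the map $Z\to\A^{1+n}$ is the inclusion of the set $s\neq0$. Near a point of $X\sqcup L$, write $I=(F_1,\dots,F_c)$, where the $F_j$ have independent differentials. The equations $F_j=s^2z_j$ define a smooth scheme of pure dimension $n+1$, on which the zero set of $s$ has dimension at most $n$. So this scheme is $Z$, and $Z$ is smooth. Since $I\subset(y)$, the substitution $y=s^2w$ defines a birational morphism $\A^{1+n}\to Z$. The rule $s^{-2}I\mapsto0$ embeds $X$ in $Z$.

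An open part of the normal bundle gives an \'etale map $N\to\A^{1+n}$, under which the preimage of $X\sqcup L$ is $X$, together with a retraction $\rho\colon N\to X$. The function $\rho^*q-s$ lies in $I\cO_N$. So on $Z\times_{\A^{1+n}}N$ we have $\rho^*q=s(1+sa)$, for a function $a$ that vanishes on $X$. Let $Z'$ be the open set where $1+sa$ is invertible.

Let $E\subset Z$ be the part of $V(s)$ lying over $X$. Then $Z'\to Z$ is \'etale and is an isomorphism over $E$, and $\rho(Z'\setminus E)\subset X_q$. Nisnevich excision gives
\[
Z\to Z/(Z\setminus E)\cong Z'/(Z'\setminus E)\xrightarrow{\ \rho\ }X/X_q .
\]
The embedding $X\to Z$ lifts to $Z'$, and $\rho$ is the identity on $X$. So this map restricts to the quotient map on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
By Fact \ref{jouanolou} we may replace $X$ by $\widetilde X$, which does not change $\T X$. Since $X$ is $\A^1$-connected, it has a $k$-point, and this point is joined to the generic point in $\T^nX(k(X))$ for some $n\geq1$. If the original variety is proper, we may take $n=1$ by Fact \ref{am}. The path spreads out to some $X_q$. So the canonical map $X\to\T^nX$ factors up to homotopy through $X/X_q$, and hence through the variety $Z$ of Lemma \ref{model}. Applying $\T^m$, we get
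\[
\T^mX\to\T^mZ\to\T^{m+n}X .
\]
The variety $Z$ has a chart, so $\T^mZ\simeq\Lmot Z$ by Theorem \ref{affine} and Fact \ref{ahw}. The first arrow therefore factors through $\Lmot X$.

We check that the composite is homotopic to the transition map of the tower. For this it is enough that $\T\eta\simeq\eta\T$, where $\eta\colon\mathrm{id}\to\T$ is the canonical map. For a simplicial presheaf $\mathcal Y$, both maps $\T\mathcal Y\to\T^2\mathcal Y$ are Nisnevich localizations of maps $\Sing\mathcal Y\to\Sing\T\mathcal Y$ that agree on $\mathcal Y$. These are homotopic, because $\Sing$ is the localization onto $\A^1$-invariant presheaves.

Write $\lambda_m\colon\T^mX\to\Lmot X$ for the canonical map. We have shown that the transition map is $\sigma_m\lambda_m$ for some $\sigma_m\colon\Lmot X\to\T^{m+n}X$. Then $\lambda_{m+n}\sigma_m\lambda_m\simeq\lambda_m$, and the universal property of $\lambda_m$ gives $\lambda_{m+n}\sigma_m\simeq\mathrm{id}$. Suppose that $n=1$. Then $\lambda_2$ has a section, and $\T^2X\to\T^3X$ is the split surjection $\lambda_2$ followed by the split injection $\sigma_2$. This gives the remaining assertions.
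\end{proof}

\begin{remark}\label{converse}
Let $X$ be a smooth, proper, $\A^1$-connected variety over a field.

If $X$ satisfies Theorem \ref{main}(2), then it is retract rational. Indeed, by Fact \ref{am}, a chain of homotopies joins a constant map to the inclusion of some dense affine open set $U$. Embed $U$ as a closed subvariety of $\A^N$. Lifting the homotopies one after another extends $U\to X$ to $\A^N$.

If $X$ satisfies Theorem \ref{main}(3), then it is unirational. In that case the map $Z\to\T X$ above comes from a morphism $Z\to X$, whose restriction to $\widetilde X$ is naively homotopic to the projection. So it is injective on Chow groups. A closed point outside its image would give a non-zero class with zero pullback, so the morphism is surjective. Thus extending Theorem \ref{main}(3) to all the proper varieties of Theorem \ref{connected} would also prove that they are all unirational.
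\end{remark}

\begin{thebibliography}{99}

\bibitem{AHW1} A.~Asok, M.~Hoyois, M.~Wendt, \emph{Affine representability results in $\A^1$-homotopy theory I: vector bundles}, Duke Math. J. 166 (2017).

\bibitem{AHW2} A.~Asok, M.~Hoyois, M.~Wendt, \emph{Affine representability results in $\A^1$-homotopy theory II: principal bundles and homogeneous spaces}, Geom. Topol. 22 (2018).

\bibitem{AM} A.~Asok, F.~Morel, \emph{Smooth varieties up to $\A^1$-homotopy and algebraic $h$-cobordisms}, Adv. Math. 227 (2011).

\bibitem{BHS} C.~Balwe, A.~Hogadi, A.~Sawant, \emph{$\A^1$-connected components of schemes}, Adv. Math. 282 (2015).

\bibitem{BR} C.~Balwe, B.~Rani, \emph{Naive $\A^1$-connectedness of retract rational varieties}, arXiv:2307.04371.

\bibitem{BRS} C.~Balwe, B.~Rani, A.~Sawant, \emph{Remarks on iterations of the $\A^1$-chain connected components construction}, arXiv:2106.08663.

\bibitem{Ban} J.~Banecki, \emph{Retract rational varieties are uniformly retract rational}, arXiv:2411.17892.

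\bibitem{CTHK} J.-L.~Colliot-Th\'el\`ene, R.~Hoobler, B.~Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997).

\bibitem{Elk} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).

\bibitem{Gro} M.~Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989).

\bibitem{Gup} N.~Gupta, \emph{Iterations of the functor of naive $\A^1$-connected components of varieties}, arXiv:2402.15329.

\bibitem{Hor} G.~Horrocks, \emph{Projective modules over an extension of a local ring}, Proc. London Math. Soc. 14 (1964).

\bibitem{KS} B.~Kahn, R.~Sujatha, \emph{Birational geometry and localisation of categories}, Doc. Math., Extra Volume Merkurjev (2015).

\bibitem{Kol} J.~Koll\'ar, \emph{Specialization of zero cycles}, Publ. Res. Inst. Math. Sci. 40 (2004).

\bibitem{Lin} H.~Lindel, \emph{On the Bass--Quillen conjecture concerning projective modules over polynomial rings}, Invent. Math. 65 (1981).

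\bibitem{MV} F.~Morel, V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. Inst. Hautes \'Etudes Sci. 90 (1999).

\bibitem{Qui} D.~Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. 36 (1976).

\bibitem{Saw} A.~Sawant, \emph{Naive vs.\ genuine $\A^1$-connectedness}, arXiv:1703.05935.

\bibitem{Wei80} C.~Weibel, \emph{$K$-theory and analytic isomorphisms}, Invent. Math. 61 (1980).

\bibitem{Wei89} C.~Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83 (1989).

\end{thebibliography}

\end{document}
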